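\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\curl}{\nabla\wedge}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\title{A short proof of uniqueness for Maxwell equations\\ with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caro, Ola and Salo showed that local boundary measurements determine
the coefficients of the Maxwell system when the unmeasured part of the boundary
is flat or spherical. We give a short and self-contained proof, under weaker
hypotheses. It uses neither an augmented Dirac system nor unique continuation,
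and it needs only the leading term of one family of Maxwell solutions.
\end{abstract}

\section*{Introduction.}

Consider an isotropic medium filling a bounded $C^{1,1}$ domain
$\Omega\subset\R^3$ with outer unit normal $\nu$. At a fixed frequency
$\omega>0$ it is described by the permeability $\mu$ and by
$\gamma=\varepsilon+i\sigma/\omega$, which combines the permittivity and the
conductivity. We require that
\begin{equation}\label{pos}
\gamma,\mu\in C^2(\overline\Omega),\qquad
\varepsilon>0,\quad \mu>0,\quad \sigma\ge0\quad\text{in }\overline\Omega .
\end{equation}
With $\wedge$ denoting the vector product, the fields obey
\begin{equation}\label{max}
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\gamma E .
\end{equation}
Let $TH^{1/2}_{\Div}(\p\Omega)$ consist of the tangential $H^{1/2}$ fields $a$
whose surface divergence $\Div a$ is in $H^{1/2}(\p\Omega)$, and let
$H^1_{\Div}(\Omega)$ consist of the $u\in H^1(\Omega)^3$ with
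$\nu\wedge u\in TH^{1/2}_{\Div}(\p\Omega)$. The frequency is \emph{non-resonant}
if for each $a\in TH^{1/2}_{\Div}(\p\Omega)$ there is exactly one solution
$E,H\in H^1_{\Div}(\Omega)$ of \eqref{max} with $\nu\wedge H=a$. In that case
the \emph{impedance map} is $\Lambda(\gamma,\mu)a=\nu\wedge E|_{\p\Omega}$.

Our purpose is to give a simple proof of the two theorems of Caro, Ola and Salo
\cite{COS}. The first concerns a flat inaccessible boundary.

\begin{theorem}\label{thm1}
Let $\Omega\subset\{x_3<0\}$, and put $\Gamma_0=\p\Omega\cap\{x_3=0\}$ and
$\Gamma=\overline{\p\Omega\setminus\Gamma_0}$. Let $(\gamma_j,\mu_j)$, $j=1,2$,
satisfy \eqref{pos}, with $\omega$ non-resonant for both pairs. Suppose that
\begin{gather}
\gamma_1-\gamma_2,\ \mu_1-\mu_2\text{ and their gradients vanish on }\Gamma,
\label{agree}\\
\gamma_j,\ \mu_j\text{ have $C^2$ extensions to $\R^3$ that are even in }x_3,
\label{even}
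\end{gather}
and that
\begin{equation}\label{data}
\Lambda(\gamma_1,\mu_1)a|_\Gamma=\Lambda(\gamma_2,\mu_2)a|_\Gamma
\quad\text{whenever }a\in TH^{1/2}_{\Div}(\p\Omega),\
\operatorname{supp}a\subset\Gamma .
\end{equation}
Then $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$ in $\Omega$.
\end{theorem}

This is \cite[Theorem 1]{COS} with $C^2$ in place of $C^4$. In the second
theorem we also relax the symmetry hypothesis.

\begin{theorem}\label{thm2}
Let $B_0\supset\Omega$ be an open ball or an open half-space, and suppose that
$\Gamma_0=\p\Omega\cap\p B_0$ is not all of $\p B_0$. Then Theorem \ref{thm1}
holds for this $\Gamma_0$, with \eqref{even} replaced by
\begin{equation}\label{ratio}
\p_\nu(\gamma_1/\gamma_2)=\p_\nu(\mu_1/\mu_2)=0\quad\text{on }\Gamma_0 .
\end{equation}
\end{theorem}

In \cite[Theorem 2]{COS} the coefficients have extensions that are invariant
under inversion in the sphere $\p B_0$. Their normal derivatives then vanish on
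$\Gamma_0$, so \eqref{ratio} holds. That paper reduces the sphere to the plane
by the Kelvin transform, and one point in the reduction needs an additional
argument. The transform multiplies the coefficients by $|y|^{-2}$, which is not
even across the image plane, so the new coefficients do not satisfy
\eqref{even}. Condition \eqref{ratio}, on the other hand, survives the
transform.
\smallskip

With data on the whole boundary, uniqueness is due to Ola, P\"aiv\"arinta and
Somersalo \cite{OPS}, after work of Colton and P\"aiv\"arinta \cite{CP} on
scattering with constant $\mu$. The method in common use goes back to Ola and
Somersalo \cite{OS}. One embeds \eqref{max} in an $8\times8$ Dirac system,
builds complex geometrical optics (CGO) solutions in the manner of Sylvester and
Uhlmann \cite{SU}, and proves by a uniqueness argument that their two extra
components vanish. An integral identity then leads to a coupled semilinear
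system for the coefficients, which is treated by unique continuation.

In \cite{COS} this method is combined with the reflection argument of Isakov
\cite{I}, and two terms in the expansion of each solution have to be followed.
The closest earlier work, and the simplest proof known to us, is that of Caro
\cite{Ca}. He avoids these expansions by using ideas of Kenig, Salo and Uhlmann
\cite{KSU}, keeps the rest of the method, and also obtains stability. His
coefficients are $C^{1,1}$, and his domains are Lipschitz with a Lipschitz
double. For rougher coefficients and other kinds of partial data see
\cite{CZ,P,COST}. For scalar equations, uniqueness from an arbitrary boundary
patch has recently been obtained; see \cite{FK} and its references. None of
these results is used below.
\smallskip

Our proof keeps the reflection of \cite{I,COS}. It is shorter for three
reasons.

First, we show that \emph{every} solution of a certain $6\times6$ Schr\"odinger
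equation gives a solution of \eqref{max} by an explicit formula. No extra
components are introduced, so none have to be shown to vanish.

Second, Maxwell fields themselves solve a $6\times6$ Schr\"odinger equation, and
we use the ordinary orthogonality identity for that equation. As in \cite{KSU},
only one of the two solutions in the identity has to come from \eqref{max}.

Third, the limit of this identity determines the product $\gamma\mu$ directly.
What remains is the linear equation for $\log(\gamma_1/\gamma_2)$ familiar from
the conductivity problem \cite{SU}, and one integration by parts finishes the
proof.
\smallskip

Section 1 contains the algebra, Section 2 the CGO solutions and Section 3 the
orthogonality identity. Theorem \ref{thm1} is proved in Section 4. Section 5 is
needed only for Theorem \ref{thm2}. We use nothing beyond elementary Fourier
analysis and the standard trace and extension theorems for Sobolev spaces. The
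dot product is complex bilinear throughout.

\section{Reduction to Schr\"odinger equations.}

In this section and the next, $B$ is an open ball centred at the origin, and
$\gamma=e^\alpha$, $\mu=e^\beta$ with $\alpha,\beta\in W^{2,\infty}(\R^3)$. We
put $\kappa=\omega e^{(\alpha+\beta)/2}$. For a pair of vector fields $X=(E,H)$
define
\begin{align*}
MX&=\big(i\gamma^{-1}\curl H,\ -i\mu^{-1}\curl E\big),\\
NX&=\big(\nabla(\gamma^{-1}\nabla\cdot(\gamma E)),\
         \nabla(\mu^{-1}\nabla\cdot(\mu H))\big),\\
SX&=\big(e^{\alpha/2}E,\ e^{\beta/2}H\big).
\end{align*}
Then \eqref{max} reads $MX=\omega X$. The proof is built on the two operators
\[
L_\pm=(M\pm\omega)\,\gamma\mu\,(M\mp\omega)-N .
\]

\begin{lemma}\label{alg}
On $H^1_{\rm loc}(B)^6$ one has $SL_\pm S^{-1}=-\Delta+Q_\pm$, where $Q_\pm$ is
the symmetric matrix
\[
Q_\pm=\begin{pmatrix}
(q_\alpha-\kappa^2)I_3-\nabla^2\alpha & \mp2i\nabla\kappa\wedge{}\\[2pt]
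\pm2i\nabla\kappa\wedge{} & (q_\beta-\kappa^2)I_3-\nabla^2\beta
\end{pmatrix}.
\]
Here $q_\alpha=\frac12\Delta\alpha+\frac14\nabla\alpha\cdot\nabla\alpha$, and
$\nabla^2\alpha$ is the Hessian.
\end{lemma}

\begin{proof}
Expanding the product gives
\[
L_\pm=(M\gamma\mu M-N)\mp\omega[M,\gamma\mu]-\kappa^2 .
\]
The first component of $(M\gamma\mu M-N)X$ is
\begin{align*}
\gamma^{-1}\curl(\gamma\curl E)-\nabla(\gamma^{-1}\nabla\cdot(\gamma E))
&=-\Delta E+\nabla\alpha\wedge(\curl E)-\nabla(\nabla\alpha\cdot E)\\
&=-\Delta E-(\nabla\alpha\cdot\nabla)E-(\nabla^2\alpha)E\\
&=e^{-\alpha/2}(-\Delta+q_\alpha-\nabla^2\alpha)(e^{\alpha/2}E).
\end{align*}
The second component is the same with $\beta,H$ in place of $\alpha,E$. Since
$\omega e^{-(\alpha+\beta)/2}\nabla(\gamma\mu)=2\nabla\kappa$, we also have
\[
\omega S[M,\gamma\mu]S^{-1}(u,v)
=(2i\nabla\kappa\wedge v,\ -2i\nabla\kappa\wedge u).
\]
This proves the formula. The matrix of $\nabla\kappa\wedge{}$ is antisymmetric,
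so $Q_\pm^t=Q_\pm$.
\end{proof}

The computation of the diagonal blocks is Witten's formula \cite{W} for the
weighted Laplacian on $1$-forms. The matrix $Q_+$ is the vector part of one of
the $8\times8$ potentials in \cite[Lemma 1.1]{COS}, and part (a) of the next
lemma is known; see also \cite{CP,OS}. Part (b) replaces the Dirac system. It is
a variable coefficient form of the classical representation by Hertz vectors,
and is related to the generalized Sommerfeld potentials of \cite{OS}.

\begin{lemma}\label{pot}
{\rm(a)} If $X\in L^2(B)^6$ solves \eqref{max}, then $X\in H^1_{\rm loc}(B)^6$
and $(-\Delta+Q_+)SX=0$.

{\rm(b)} If $Z\in H^1(B)^6$, $L_-Z=0$ and $NZ\in L^2(B)^6$, then
\begin{equation}\label{hertz}
X=NZ+\omega\gamma\mu(M+\omega)Z
\end{equation}
is a solution of \eqref{max} in $L^2(B)^6$.
\end{lemma}

\begin{proof}
(a) By \eqref{max} we have $\nabla\cdot(\gamma E)=\nabla\cdot(\mu H)=0$. Thus
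$E$ and $H$ have curl and divergence in $L^2$, and a cut-off and Plancherel's
theorem give $X\in H^1_{\rm loc}$. Moreover $NX=0$ and $(M-\omega)X=0$, so
$L_+X=0$.

(b) Both components of $NZ$ are gradients, so $MNZ=0$. Hence
$(M-\omega)X=\omega L_-Z=0$.
\end{proof}

\section{Construction of CGO solutions.}

Let $\zeta\in\C^3$ satisfy $\zeta\cdot\zeta=0$. Then $\re\zeta$ and $\im\zeta$
are orthogonal and have the same length, which we call $\tau$. Constants $C$ do
not depend on $\zeta$. The following lemma is the basic result of \cite{SU}, and
we include H\"ahner's proof \cite{H}.

\begin{lemma}\label{su}
Let $Q\in L^\infty(B)^{6\times6}$ and $A\in\C^6$. For large $\tau$ the equation
$(-\Delta+Q)Y=0$ has a solution $Y=e^{\zeta\cdot x}(A+r)$ in $B$ with
\[
\|r\|_{H^s(B)}\le C\tau^{s-1},\qquad s=0,1,2 .
\]
\end{lemma}

\begin{proof}
After a dilation and a rotation we have $B\subset T=(-\pi,\pi)^3$ and
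$\re\zeta=\tau e_1$. Extend $Q$ by zero. The functions
$(2\pi)^{-3/2}e^{in\cdot x}$, $n\in\mathbb Z^3+\frac12e_1$, form an orthonormal
basis of $L^2(T)$. They are eigenfunctions of $-\Delta-2\zeta\cdot\nabla$ with
eigenvalues $p(n)=|n|^2-2i\zeta\cdot n$. Now $|\im p(n)|=2\tau|n_1|\ge\tau$, and
$|n|^2\le|p(n)|+\frac12|n|^2+4\tau^2$. For $\tau\ge1$ it follows that
\begin{equation}\label{symbol}
|p(n)|\ge\tau,\qquad |n|^2\le10\tau|p(n)| .
\end{equation}
Let $G$ be the operator that divides the $n$th coefficient by $p(n)$. By
\eqref{symbol} it maps $L^2(T)$ to $H^s(T)$ with norm at most $C\tau^{s-1}$. For
large $\tau$ the equation
\begin{equation}\label{fix}
r=-GQ(A+r)
\end{equation}
is therefore solved by a Neumann series in $L^2(T)^6$, and its solution has the
stated properties.
\end{proof}

\begin{prop}\label{cgo}
For large $\tau$ there is a solution $X\in L^2(B)^6$ of \eqref{max} with
\[
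SX=e^{\zeta\cdot x}\big((\zeta/\tau,0)+R\big),\qquad
\|R\|_{L^2(B)}\to0\quad\text{as }\tau\to\infty .
\]
\end{prop}

\begin{proof}
Let $b=\tau^{-1}\re\zeta$, so that $|b|=1$ and $\zeta\cdot b=\tau$. Lemma
\ref{su}, whose bounds are uniform for $|A|=1$, gives a solution
$Y=e^{\zeta\cdot x}((b,0)+r)$ of $(-\Delta+Q_-)Y=0$. Then $Z=S^{-1}Y$ is in
$H^2(B)^6$ and $L_-Z=0$, so \eqref{hertz} defines a solution $X$ of \eqref{max}.
Writing $Y=(u,v)$, we have
\[
SX=\big(\nabla(\nabla\cdot u),\nabla(\nabla\cdot v)\big)+KY,
\]
where $K$ is a first order operator with bounded coefficients that do not depend
on $\zeta$. Since
$\nabla(\nabla\cdot(e^{\zeta\cdot x}b))=\tau\zeta e^{\zeta\cdot x}$, this gives
\begin{equation}\label{rem}
\|\tau^{-2}e^{-\zeta\cdot x}SX-(\zeta/\tau,0)\|_{L^2(B)}
\le C\Big(\tau^{-1}+\sum_{s=0}^2\tau^{-s}\|r\|_{H^s(B)}\Big).
\end{equation}
The right side is $O(\tau^{-1})$, so $\tau^{-2}X$ is the required solution.
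\end{proof}

\section{The orthogonality identity.}

Assume the hypotheses of Theorem \ref{thm1}. We refer to $(\gamma_j,\mu_j)$ as
medium $j$. The measurements will be used only through the following property.
\begin{itemize}
\item[(P)] If $(E_1,H_1)\in H^1(\Omega)^6$ solves \eqref{max} for medium 1 and
$\nu\wedge H_1=0$ on $\Gamma_0$, then there is a solution
$(E_2,H_2)\in H^1(\Omega)^6$ for medium 2 with $\nu\wedge H_2=\nu\wedge H_1$ on
$\p\Omega$ and $\nu\wedge E_2=\nu\wedge E_1$ on $\Gamma$.
\end{itemize}
To verify (P), note that $\nu$ is Lipschitz and that
$\Div(\nu\wedge u)=-\nu\cdot(\curl u)$. Hence \eqref{max} gives
$E_1,H_1\in H^1_{\Div}(\Omega)$. The field $a=\nu\wedge H_1$ is supported in
$\Gamma$, so it suffices to solve the boundary value problem for medium 2 with
this $a$ and to apply \eqref{data}.

Write $\Pi=\{x_3=0\}$ and $\dot x=(x_1,x_2,-x_3)$. Let $\dot\Omega$ be the
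mirror image of $\Omega$, let $O=\Omega\cup\dot\Omega$, and choose the ball $B$
to contain $\overline O$. On $\overline\Omega$ put $\alpha_j=\log\gamma_j$ and
$\beta_j=\log\mu_j$, with the principal branch. Using \eqref{even} and an even
cut-off function, we extend $\alpha_1$ and $\beta_1$ to even $C^2$ functions
with compact support in $B$. Here and below, even means even in $x_3$.

The difference $\alpha_1-\alpha_2$ vanishes together with its gradient on
$\Gamma$, so its extension by zero is in $W^{2,\infty}(\{x_3<0\})$. The
$x_3$-derivative of this extension vanishes on $\Gamma_0$ by \eqref{even}, and
hence on all of $\Pi$. Its even extension is therefore in $W^{2,\infty}(\R^3)$.
This defines $\alpha_2$ on $\R^3$, and we define $\beta_2$ in the same way. Both
media are now even, and
\begin{equation}\label{diff}
\alpha_1-\alpha_2,\ \beta_1-\beta_2\in W^{2,\infty}(\R^3)
\quad\text{are supported in }\overline O .
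\end{equation}
We write $S_j$, $\kappa_j$, $Q_j$ for the objects $S$, $\kappa$, $Q_+$ of medium
$j$.

As in \cite{COS}, the reflection of $X=(E,H)$ is
\[
\dot X(x)=JX(\dot x),\qquad J=\operatorname{diag}(1,1,-1,-1,-1,1).
\]
In an even medium this operation commutes with $M$ and with $S$. In particular
it preserves solutions of \eqref{max}.

\begin{prop}\label{orth}
Let $X\in L^2(B)^6$ solve \eqref{max} for medium 1, with $\dot X=X$. If
$V\in H^1(B)^6$ and $(-\Delta+Q_2)V=0$, then
\[
\int_B(Q_1-Q_2)S_1X\cdot V\,dx=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{pot}(a), $X=(E,H)$ is in $H^1_{\rm loc}(B)^6$. The first two
components of $H$ are odd in $x_3$, so $\nu\wedge H=0$ on $\Gamma_0$. Let $X_2$
be the solution that (P) provides for $X|_\Omega$. Let $U=(u,v)$ be equal to
$X_2-X$ in $\Omega$ and to zero elsewhere, and put
\[
\widetilde X=X+U+\dot U .
\]
This field equals $X_2$ in $\Omega$, $\dot X_2$ in $\dot\Omega$ and $X$ in
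$B\setminus\overline O$. It thus solves \eqref{max} for medium 2 in each of
these sets.

We check that its distributional curls contain no surface terms. The surface
terms of $\curl u$ and $\curl v$ have densities $-\nu\wedge u$ and
$-\nu\wedge v$ on $\p\Omega$. By (P), all that remains of them is
$-e_3\wedge u$ on $\Gamma_0$. The reflected field has the same tangential
electric trace on $\Gamma_0$, and there the outer normal of $\dot\Omega$ is
$-e_3$. So the contributions of $U$ and $\dot U$ cancel, and $\widetilde X$
solves \eqref{max} for medium 2 in all of $B$.

Now apply Lemma \ref{pot}(a) to $X$ and to $\widetilde X$. The function
$w=S_2\widetilde X-S_1X$ is in $H^1(B)^6$, is supported in $\overline O$, and
satisfies
\[
(-\Delta+Q_2)w=(Q_1-Q_2)S_1X .
\]
Pair this equation with $V$. Since $Q_2$ is symmetric and $w$ has compact
support, the left side gives $\langle(-\Delta+Q_2)V,w\rangle=0$.
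\end{proof}

\section{Proof of Theorem 1.}

Fix $\xi\in\R^3\setminus\R e_3$. We choose the phases as in \cite{I}. Take real
unit vectors $\eta_1\perp\xi,e_3$ and $\eta_2\perp\xi,\eta_1$. Then
$\eta_2\cdot e_3\ne0$, since otherwise $e_3$ would be parallel to $\xi$. For
large $\tau$ set
\[
\zeta_1=\tfrac i2\xi+\tau\eta_1
+i\big(\tau^2-\tfrac14|\xi|^2\big)^{1/2}\eta_2,\qquad
\zeta_2=i\xi-\zeta_1 .
\]
Then $\zeta_j\cdot\zeta_j=0$, and $\zeta_1/\tau\to\theta=\eta_1+i\eta_2$ as
$\tau\to\infty$.

Let $X$ be the solution of Proposition \ref{cgo} for medium 1 and $\zeta_1$.
Given $A\in\C^6$, let $V$ be the solution of Lemma \ref{su} for $Q_2$ and
$\zeta_2$. With errors measured in $L^2(B)$,
\begin{gather*}
S_1X=e^{\zeta_1\cdot x}\big((\theta,0)+o(1)\big),\qquad
S_1\dot X=e^{\zeta_1\cdot\dot x}\big(J(\theta,0)+o(1)\big),\\
V=e^{\zeta_2\cdot x}\big(A+o(1)\big).
\end{gather*}
We apply Proposition \ref{orth} to $X+\dot X$ and $V$. The two exponents that
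occur are
\[
\zeta_1\cdot x+\zeta_2\cdot x=i\xi\cdot x,\qquad
\zeta_1\cdot\dot x+\zeta_2\cdot x=i\xi\cdot x-2(\zeta_1\cdot e_3)x_3 .
\]
Both are purely imaginary, and $Q_1-Q_2$ is bounded, so the errors contribute
nothing in the limit. Since $|\zeta_1\cdot e_3|\to\infty$, the term containing
$\dot X$ tends to zero by the Riemann--Lebesgue lemma. As $A$ is arbitrary, we
obtain
\[
\int_B e^{i\xi\cdot x}(Q_1-Q_2)\begin{pmatrix}\theta\\0\end{pmatrix}dx=0 .
\]
Write $\mathcal Ff=\int_{\R^3}e^{i\xi\cdot x}f\,dx$. By Lemma \ref{alg} and
\eqref{diff}, the two halves of this vector identity are
\begin{align*}
\mathcal F(q_{\alpha_1}-q_{\alpha_2}-\kappa_1^2+\kappa_2^2)\,\theta
+\mathcal F(\alpha_1-\alpha_2)\,(\xi\cdot\theta)\,\xi&=0,\\
2\mathcal F(\kappa_1-\kappa_2)\,\xi\wedge\theta&=0 .
\end{align*}
Here $\xi\cdot\theta=0$ and $\xi\wedge\theta\ne0$. Since $\xi$ is any point off
a line, it follows that
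\[
\kappa_1=\kappa_2,\qquad q_{\alpha_1}=q_{\alpha_2}\qquad\text{in }\R^3 .
\]

Put $d=\alpha_1-\alpha_2$ and $c=e^{(\alpha_1+\alpha_2)/2}$. Then
\[
\nabla\cdot(c\nabla d)=2c\,(q_{\alpha_1}-q_{\alpha_2})=0\quad\text{in }\R^3 .
\]
Multiplying by $\overline d$ and integrating by parts gives
$\int_O c\,|\nabla d|^2\,dx=0$. In $O$ we have $0\le\im\alpha_j<\pi/2$ by
\eqref{pos}, so $\re c>0$ there. Hence $d$ is constant on $\R^3$, and it
vanishes because its support is compact. Thus $\gamma_1=\gamma_2$, and
$\kappa_1=\kappa_2$ gives $\mu_1=\mu_2$. \qed

\section{Proof of Theorem 2.}

Without \eqref{even}, the even extension of a coefficient may have a crease
along $\Pi$. The potentials then contain a multiple of $\delta(x_3)$, which acts
on $H^1$ functions through their trace. We first extend Lemma \ref{su} to such
potentials, using a periodic version of the norm of Haberman and Tataru
\cite{HT}. We write $x=(x',x_3)$ and $n=(n',n_3)$.

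\begin{lemma}\label{layer}
Let $Q=Q^0+W(x')\delta(x_3)$, where $Q^0\in L^\infty(B)^{6\times6}$ and $W$ is a
Lipschitz matrix with compact support in $B\cap\Pi$. Let $A\in\C^6$,
$\zeta\cdot\zeta=0$ and $\re\zeta\perp e_3$. For large $\tau$ the equation
$(-\Delta+Q)Y=0$ has a solution $Y=e^{\zeta\cdot x}(A+r)\in H^1(B)^6$ with
\[
\|r\|_{H^s(B\setminus\Pi)}\le C\tau^{s-3/4},\qquad s=0,1,2,
\]
uniformly for $A$ in bounded sets.
\end{lemma}

\begin{proof}
We keep the setting of the proof of Lemma \ref{su}, now rotating about the
$x_3$-axis. For a function $r$ with coefficients $r_n$ put
$\|r\|_*^2=\sum|p(n)||r_n|^2$. We claim that
\begin{equation}\label{star}
\|r\|_{H^s(T)}\le C\tau^{s-1/2}\|r\|_*\quad(s=0,1),\qquad
\|r\|_{L^2(T\cap\Pi)}\le C\tau^{-1/4}\|r\|_* .
\end{equation}
The first bound follows from \eqref{symbol}. For the second, fix $n'$ and write
$\re p(n)=(n_3-m)^2-\lambda$ with $m,\lambda$ real. If
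$\ell=\max(\lambda,0)^{1/2}$, then $|\re p(n)|\ge(|n_3-m|-\ell)^2$. Together
with $|\im p(n)|\ge\tau$ this gives
\[
\sum_{n_3}|p(n)|^{-1}\le C\sum_{k\ge0}(k^2+\tau)^{-1}\le C\tau^{-1/2}.
\]
By the Cauchy--Schwarz inequality,
$|\sum_{n_3}r_n|^2\le C\tau^{-1/2}\sum_{n_3}|p(n)||r_n|^2$. Summing over $n'$
proves the claim.

From \eqref{star} we get
\[
|\langle Qr,\overline v\rangle|\le C\tau^{-1/2}\|r\|_*\|v\|_*,\qquad
|\langle QA,\overline v\rangle|\le C\tau^{-1/4}\|v\|_* .
\]
Also $\|Gf\|_*=\sup\{|\langle f,\overline v\rangle|:\|v\|_*\le1\}$. So for large
$\tau$ a Neumann series solves \eqref{fix} with $\|r\|_*\le C\tau^{-1/4}$, and
\eqref{star} gives the cases $s=0,1$.

For $s=2$, write \eqref{fix} as $|n|^2r_n=f_n+g_{n'}$. Here the $f_n$ are the
coefficients of $f=2\zeta\cdot\nabla r-Q^0(A+r)$, and the $g_{n'}$ are those of
$-W(A+r)\delta(x_3)$, which do not depend on $n_3$. The case $s=1$ and the trace
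theorem yield
\[
\|f\|^2_{L^2(T)}\le C\tau^{5/2},\qquad
\sum_{n'}|n'||g_{n'}|^2\le C\|W(A+r)\|^2_{H^1(T)}\le C\tau^{1/2}.
\]
Since $|n'|\ge\frac12$, we have $\sum_{n_3}|n|^{-2}\le C/|n'|$. Therefore
\[
\sum_n|n'|^2|n|^2|r_n|^2=\sum_n\frac{|n'|^2}{|n|^2}\,|f_n+g_{n'}|^2
\le C\tau^{5/2}.
\]
This bounds all second derivatives of $r$ except $\p_3^2r$. Off $\Pi$ that one
is bounded by means of the equation $-\Delta r=f$.
\end{proof}

\begin{prop}\label{flat}
Let $\Omega$, $\Gamma_0$, $\Gamma$ be as in Theorem \ref{thm1}. Two media that
satisfy \eqref{pos}, \eqref{agree}, \eqref{ratio} and {\rm(P)} coincide in
$\Omega$.
\end{prop}

\begin{proof}
Extend $\alpha_1,\beta_1$ to $W^{2,\infty}$ functions with compact support in
$B$, restrict them to $\{x_3\le0\}$, and reflect evenly. Extend the differences
$\alpha_1-\alpha_2$ and $\beta_1-\beta_2$ as in Section 3. Their
$x_3$-derivatives vanish on $\Gamma_0$ by \eqref{ratio}, so \eqref{diff} still
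holds. The coefficients are now even, Lipschitz, and $W^{2,\infty}$ on each side
of $\Pi$. Hence the potentials $Q_\pm$ of both media have the form in Lemma
\ref{layer}, while $Q_1-Q_2$ is still bounded by \eqref{diff}.

Lemmas \ref{alg} and \ref{pot} remain true, with identities read in
$H^{-1}_{\rm loc}$. Indeed, their proofs apply the product rule only to a
Lipschitz function times an $L^2_{\rm loc}$ function, and to a piecewise
Lipschitz function times an $H^1_{\rm loc}$ function. Proposition \ref{orth}
follows from them as before.

Next we prove Proposition \ref{cgo} for $\re\zeta\perp e_3$. With Lemma
\ref{layer} in place of Lemma \ref{su}, we obtain
$Z\in H^1(B)^6\cap H^2(B\setminus\Pi)^6$ with $L_-Z=0$, that is,
\[
NZ=(M-\omega)\gamma\mu(M+\omega)Z .
\]
Each side is an $L^2$ field plus a surface term on $\Pi$. On the left the
surface term comes from gradients of piecewise $H^1$ functions, so both its
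vector components are normal to $\Pi$. On the right it comes from curls of
piecewise $H^1$ fields, so both are tangential. It must therefore vanish. Thus
$NZ\in L^2(B)^6$, and Lemma \ref{pot}(b) applies. The estimate \eqref{rem} holds
on each half of $B$, and its right side is now $O(\tau^{-3/4})$.

The vectors $\zeta_j$ of Section 4 have real parts $\pm\tau\eta_1\perp e_3$. The
argument of that section thus applies unchanged, with $V$ taken from Lemma
\ref{layer}.
\end{proof}

We can now prove Theorem \ref{thm2}. The verification of (P) in Section 3 did
not use the shape of $\Gamma_0$ or \eqref{even}, so (P) holds. If $B_0$ is a
half-space, a rigid motion and Proposition \ref{flat} finish the proof.

If $B_0$ is a ball, we use the Kelvin transform, following \cite{I,COS}. Place
the origin at a point of $\p B_0\setminus\Gamma_0$, so that
$0\notin\overline\Omega$. The involution $F(y)=y/|y|^2$ maps $B_0$ onto a
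half-space. It maps $\Omega$ onto a bounded $C^{1,1}$ domain whose boundary
meets the bounding plane in $F(\Gamma_0)$.

For a vector field $u$ let $F^*u=(F')^t(u\circ F)$ be its pull-back as a
$1$-form. The matrix $|y|^2F'(y)$ is orthogonal with determinant $-1$, so
\[
\curl F^*u=(\det F')(F')^{-1}\big((\curl u)\circ F\big)=-|y|^{-2}F^*(\curl u).
\]
Hence $(E,H)\mapsto(F^*E,-F^*H)$ is a bijection from the $H^1$ solutions for
medium $j$ in $\Omega$ onto the $H^1$ solutions in $F(\Omega)$ for the medium
\[
\widetilde\gamma_j=|y|^{-2}\,\gamma_j\circ F,\qquad
\widetilde\mu_j=|y|^{-2}\,\mu_j\circ F .
\]
Pull-back preserves the vanishing of tangential traces, so the new media satisfy
(P). They clearly satisfy \eqref{pos} and \eqref{agree}. They satisfy
\eqref{ratio} because the factor $|y|^{-2}$ cancels in the quotients and $F$,
being conformal, preserves normal directions. After a rigid motion, Proposition
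\ref{flat} gives $\widetilde\gamma_1=\widetilde\gamma_2$ and
$\widetilde\mu_1=\widetilde\mu_2$. Therefore $\gamma_1=\gamma_2$ and
$\mu_1=\mu_2$ in $\Omega$. \qed

\end{document}
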